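\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\om}{\overline\omega}
\newcommand{\hyp}{\mu_{\mathrm{hyp}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}

\title{The Arakelov canonical sheaf of $X_0(N)$\\ and the two maps to the $j$-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

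\begin{document}
\maketitle

\begin{abstract}
Let $g$ be the genus of $X_0(N)$. Dolce and Mercuri proved that the Arakelov canonical sheaf of its minimal regular model has self-intersection asymptotic to $3g\log N$, as $N$ grows through the integers coprime to $6$. We give a short proof that uses no intersection matrices, no machine computation and no asymptotic formula for the Green's function at the cusps. It gives $3g\log N+O(g\log\log N)$ for all levels, including those divisible by $2$ or $3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Presentation of the results}

The real number $\langle\om,\om\rangle$, where $\om$ is the Arakelov canonical sheaf of an arithmetic surface, is tied to the Faltings height, to the Bogomolov conjecture and to effective forms of the Mordell conjecture. Its size is known for few families of curves. For the minimal regular model of $X_0(N)$, whose genus we denote by $g$, the relation $\langle\om,\om\rangle\sim 3g\log N$ has been established in the following cases, always with $(N,6)=1$:
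\begin{itemize}
\item for square-free $N$, by Abbes, Michel and Ullmo \cite{AU97,MU98};
\item for $N=p^2,p^3,p^4$ with $p$ prime, in \cite{BBC20,BMC22};
\item for all $N$ coprime to $6$, by Dolce and Mercuri \cite[Theorem 1.1]{DM23}.
\end{itemize}
For $(N,6)=1$, Jorgenson, Kramer, Smajlovi\'c and Spilioti \cite{JKSS26} have recently found the next terms of the expansion. They take the exact formula of \cite{DM23} as an input.

The aim of this paper is a direct proof of the theorem of Dolce and Mercuri, in the following form.

\begin{theorem}\label{thm:main}
Let $\om$ be the Arakelov canonical sheaf of the minimal regular model of $X_0(N)$. Then
\[
\langle\om,\om\rangle=3g\log N+O(g\log\log N),\quad\text{for }N\to+\infty.
\]
In particular $\langle\om,\om\rangle\sim 3g\log N$.
\end{theorem}

The case $(N,6)>1$ appears to be new. It costs one paragraph, at the end of the proof of Proposition~\ref{prop:compare}, which can be skipped when $(N,6)=1$.

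\subsection{Overview of the paper}

The proof in \cite{DM23} compares $\om$ with the two cusps $0$ and $\infty$, and this produces three terms. The first is of the order of $g^2$ times the canonical Green's function at $(0,\infty)$. That value must therefore be known up to $o(\log N/g)$, which is achieved in \cite{MvP22} with heat kernels, scattering constants and the Selberg zeta function. The second term requires the intersection matrices of all the special fibres, and the solutions of the associated linear systems are verified by computer. The third is a N\'eron--Tate height, estimated as in \cite{MU98}. None of these results is used here.

We compare $\om$ instead with the two maps $j_1=j(\tau)$ and $j_2=j(N\tau)$. Their degree $d\sim 12g$ is of the same order as the degree of $\om$, so errors are no longer magnified and crude bounds suffice. Let $K$ be the canonical sheaf of the Katz--Mazur model and let $L_i=j_i^*\mathcal O(1)$. The modular discriminant gives a rational section $s_i$ of $6K-L_i$, and for $M\in\{K,L_1,L_2\}$ we get
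\[
\langle M,6K-L_i\rangle=\underbrace{6h_M(V_i)}_{(a)}\ \underbrace{-\int\log\|s_i\|\,c_1(M)}_{(b)}\ \underbrace{-\,6h_M(D)}_{(c)},
\]
where $h_M$ is the height with respect to $M$. The three terms behave as follows.
\begin{itemize}
\item[$(a)$] The divisor $V_i$ is vertical and can be read from $q$-expansions. It accounts for the whole main term.
\item[$(b)$] This is $O(d)$, because the spectral gap keeps the Arakelov metric bounded in the natural charts.
\item[$(c)$] This is $O(d)$, because $D$ is supported on the cusps and the elliptic points, of which there are few.
\end{itemize}
Apart from textbook facts on surfaces and modular curves, we use the regularity theorem of Katz and Mazur, Selberg's bound $3/16$ and the arithmetic Hodge index theorem.

The closest earlier method is that of K\"uhn \cite{Kuh09}. He bounds $\langle\om,\om\rangle$ from above by means of the single map $j_1$, the spectral gap and the sup-norm bound of \cite{JK04}, without reaching the sharp constant. The Arakelov theory of the pair $(j_1,j_2)$ was studied by Autissier \cite{Aut03}, and the relation between $K$ and $L_1+L_2$ is a form of the Kodaira--Spencer isomorphism (compare \cite{Dia21}). The local rings at the cusps and the differents along the fibres are known \cite{Edi90,CNS19}, and we derive what we need of them. Bounding an energy integral by the first eigenvalue is an idea used in \cite{AU97,Kuh09}. Estimating Green's functions through an atlas of discs is Merkl's method \cite[Chapter 10]{EC11}, and the mean value bound for the canonical form also appears in \cite[Lemma 2.1]{JKSS26}.

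Section~\ref{sec:prel} contains the notation. In Section~\ref{sec:models} we compute $V_1$ and $V_2$ and compare $K$ with $\om$. In Section~\ref{sec:asym} we bound $(b)$ and $(c)$ and prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

\begin{center}
\framebox{Throughout, $X=X_0(N)$ has genus $g\ge2$, and all constants in $O(\cdot)$ and $\ll$ are absolute.}
\end{center}

\subsection{Arakelov theory}

In a holomorphic coordinate on $X(\CC)$, let $dA$ be the Euclidean area form and put $dd^cf=\frac1{2\pi}(\nabla^2f)\,dA$. The canonical form is $\mu=\frac{i}{2g}\sum_k\beta_k\wedge\overline{\beta_k}$, where the $\beta_k$ form a basis of holomorphic differentials that is orthonormal for $\frac i2\int\beta\wedge\overline{\beta'}$. The Green's function $G$ is the symmetric function determined by
\[
dd^cG(Q,\cdot)=\delta_Q-\mu,\qquad \int G(Q,\cdot)\,\mu=0.
\]
The Arakelov metric on $\Omega^1_X$ is given, in a coordinate $t$, by
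\begin{equation}\label{eq:armetric}
\log\|dt\|(Q)=\lim_{Q'\to Q}\bigl(\log|t(Q)-t(Q')|-G(Q,Q')\bigr).
\end{equation}
Its curvature is $(2g-2)\mu$ \cite{Ara74,Fal84}. The canonical sheaf of every model of $X$ will carry this metric.

We use additive notation for $\QQ$-line bundles with smooth hermitian metrics on a normal projective model of $X$ over $\ZZ$. For such a bundle $M$ and a prime divisor $Z$, put $h_M(Z)=\widehat{\deg}(M|_Z)$ if $Z$ is horizontal, and $h_M(Z)=\deg_{\FF_p}(M|_Z)\log p$ if $Z$ lies over $p$. Extend $h_M$ by linearity. If $s$ is a nonzero rational section of $M'$, the intersection pairing is given by
\begin{equation}\label{eq:pairing}
\langle M,M'\rangle=h_M(\dv s)-\int_{X(\CC)}\log\|s\|\,c_1(M).
\end{equation}
It is symmetric, and pulling back along a generically finite morphism multiplies it by the degree \cite{BGS94}. We write $\deg M$ for the degree on $X$. The arithmetic Hodge index theorem (\cite[Theorem 4]{Fal84}, and \cite{Mor96} for arbitrary smooth metrics) states that on a regular model
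\begin{equation}\label{eq:hodge}
\deg M=0\quad\Longrightarrow\quad\langle M,M\rangle\le0.
\end{equation}

\subsection{Modular curves}

We have $X(\CC)=\Gamma_0(N)\backslash(\HH\cup\PP^1(\QQ))$, where $\HH$ is the upper half-plane with coordinate $\tau=x+iy$ and measure $\hyp=dx\,dy/y^2$. The maps $j_1=j(\tau)$ and $j_2=j(N\tau)$ have degree
\[
d=d(N)=N\prod_{p\mid N}\Bigl(1+\frac1p\Bigr),
\]
and the Fricke involution $w\colon\tau\mapsto-1/(N\tau)$ exchanges them. We call the cusps and the elliptic points \emph{special}, and we put
\[
D=\sum_{P\text{ special}}\Bigl(1-\frac1{m_P}\Bigr)P,
\]
where $m_P\in\{2,3\}$ is the order of an elliptic point and $m_P=\infty$ at a cusp. By \cite[Chapter 3]{DS05}, the number of special points is at most $\sqrt N+2$ times the number of divisors of $N$, hence $O(N^{2/3})$. Moreover $2g-2=d/6-\deg D$, so
\begin{equation}\label{eq:genus}
g=\frac d{12}+O(N^{2/3}).
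\end{equation}

Selberg's theorem (\cite{Sel65}, \cite[Chapter 11]{Iwa02}) says that the spectrum of the hyperbolic Laplacian of $\Gamma_0(N)\backslash\HH$, on the functions orthogonal to the constants, lies in $[3/16,\infty)$. Hence every smooth real function $f$ on $X(\CC)$ with $\int f\hyp=0$ satisfies
\begin{equation}\label{eq:selberg}
\int f^2\,\hyp\le\frac{16}3\int|\nabla f|^2\,dA .
\end{equation}

Our error terms involve
\[
\kappa=1+\sum_{p\mid N}\frac{\log p}{p-1}=O(\log\log N).
\]
The bound follows from Mertens' estimate for the primes $p\le\log N$, since the larger prime factors contribute $O(1)$.

\section{Models of $X_0(N)$}\label{sec:models}

\subsection{The Katz--Mazur model}

Let $\cY$ be the normalization of $\PP^1_\ZZ$ in $X$ with respect to $j_1$. We use the following standard facts (\cite[Theorem 5.1.1 and Chapter 8]{KM85}, see also \cite[Section 1]{Edi90}).
\begin{itemize}
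\item[(Y1)] The scheme $\cY$ is smooth over $\ZZ[1/N]$. The involution $w$ extends to $\cY$, so $j_1$ and $j_2$ are both finite morphisms $\cY\to\PP^1_\ZZ$.
\item[(Y2)] Away from the cusps, $\cY$ is the coarse space of the moduli stack of pairs $(E,C)$, where $E$ is an elliptic curve and $C$ is a cyclic subgroup scheme of order $N$. This stack is regular. The completed strict local ring of $\cY$ at $(E,C)$ is the ring of $\Aut(E,C)$-invariants in the deformation ring of $(E,C)$.
\item[(Y3)] In characteristic $p\ge5$, the group $\Aut(E,C)/\{\pm1\}$ has order at most $3$, and order $3$ forces $j(E)=0$. A singular point is then a tame quotient singularity of order $2$ or $3$. Its minimal resolution consists of smooth rational curves: one $(-2)$-curve for order $2$, and either two $(-2)$-curves or one $(-3)$-curve for order $3$.
\end{itemize}

Let $K$ be the relative dualizing sheaf of $\cY/\ZZ$, and let $L_i=j_i^*\mathcal O(1)$ with the pulled back Fubini--Study metric. We write $j(q)=q^{-1}+744+\cdots$ and denote Euler's function by $\phi$. The different of the cyclotomic ring $\ZZ[\zeta_e]$ is generated by
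\[
\mathfrak d_e=e\prod_{p\mid e}(1-\zeta_p)^{-1}.
\]

\begin{proposition}\label{prop:cusps}
The completion of $\cY$ along $j_1^{-1}(\infty)$ has coordinate ring
\[
\prod_{ab=N}\ZZ[\zeta_e][[t]],\qquad e=\gcd(a,b).
\]
On the factor $(a,b)$ we have $j_i=j(q_i)$, where $q_1$ and $q_2$ equal $t^{b/e}$ and $t^{a/e}$ up to roots of unity, and $K$ is generated by $\mathfrak d_e^{-1}dt$.
\end{proposition}

\begin{proof}
The completion of $\ZZ[1/j_1]$ is $\ZZ[[q_1]]$; let $k$ be its fraction field. Completion preserves normality for excellent rings. So the required ring is the integral closure of $\ZZ[[q_1]]$ in $k[Y]/\Phi_N(j_1,Y)$, where $\Phi_N$ is the modular polynomial. The roots of $\Phi_N(j(\tau),Y)$ are the distinct functions $j((a\tau+c)/b)$ with $ab=N$, $0\le c<b$ and $\gcd(c,e)=1$.

Fix $(a,b)$ and put $a'=a/e$, $b'=b/e$. The corresponding roots are the $j(q_2)$, where $q_2$ runs over the $b'\phi(e)$ elements such that $q_2^{b'}/q_1^{a'}$ is a primitive $e$-th root of unity. Choose integers $m,n$ with $nb'-ma'=1$, and set
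\[
q_1=\zeta_e^mt^{b'},\qquad q_2=\zeta_e^nt^{a'}.
\]
Then the regular ring $\ZZ[\zeta_e][[t]]$ is free of rank $b'\phi(e)$ over $\ZZ[[q_1]]$. Its fraction field is $k(q_2)$, because $\zeta_e=q_2^{b'}q_1^{-a'}$ and $t=q_1^nq_2^{-m}$. So the $b'\phi(e)$ roots in question are conjugate, and $k(j(q_2))=k(q_2)$. This identifies the factor $(a,b)$. Its different over $\ZZ[[q_1]]$ is generated by $\mathfrak d_e\,dq_1/dt$, which gives the last assertion.
\end{proof}

Thus $\cY$ is regular along the cusps. Elsewhere it is locally the quotient of a regular scheme by a finite group. Every Weil divisor on $\cY$ is therefore $\QQ$-Cartier, and $K$ is a hermitian $\QQ$-line bundle.

\subsection{The vertical divisors $V_1$ and $V_2$}

Let $V_i$ be the vertical part of the divisor of $dj_i$, viewed as a rational section of $K$.

\begin{proposition}\label{prop:vertical}
The divisors $V_1$ and $V_2$ are effective, and
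\[
V_1+V_2=\dv(N)-W,\qquad\text{with}\quad 0\le W\le\sum_{p\mid N}\frac2{p-1}\,\cY_p .
\]
Moreover $h_{L_1}(V_2)=O(d\kappa)$.
\end{proposition}

\begin{proof}
Since $j_1$ is finite, every component of a fibre meets $j_1^{-1}(\infty)$. We may therefore compute in the rings of Proposition~\ref{prop:cusps}. There $dj_i$ is a unit times $q_i^{-2}dq_i$, so $V_1$ and $V_2$ have equations $(b/e)\mathfrak d_e$ and $(a/e)\mathfrak d_e$. Their product is $N\prod_{p\mid e}(1-\zeta_p)^{-2}$. As $(1-\zeta_p)^{p-1}$ is a unit times $p$, the first assertions follow.

To compute $h_{L_1}(V_2)$ we intersect $V_2$ with $j_1^*(\infty)$, which has equation $t^{b/e}$. Since $(a/e)\mathfrak d_e$ divides $a$,
\[
0\le h_{L_1}(V_2)\le\sum_{ab=N}\frac be\,\phi(e)\log a\le N\sum_{a\mid N}\frac{\log a}a .
\]
Writing $\log a=\sum_{p^n\mid a,\ n\ge1}\log p$, we see that the right-hand side is at most
\[
N\Bigl(\sum_{p\mid N}\frac{\log p}{p-1}\Bigr)\sum_{a\mid N}\frac1a\le\kappa N\prod_{p\mid N}\Bigl(1-\frac1p\Bigr)^{-1}\le\frac{\pi^2}6\,d\kappa.\qedhere
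\]
\end{proof}

\subsection{Comparison with the minimal regular model}

Let $\rho\colon\cZ\to\cY$ be the minimal resolution of singularities, and let $\om_\cZ$ be the Arakelov canonical sheaf of $\cZ$. Let $\pi\colon\cZ\to\cX$ be the morphism to the minimal regular model. We keep the names $K$, $L_i$ and $\om$ for the pullbacks to $\cZ$.

\begin{proposition}\label{prop:small}
Let $U$ be a $\QQ$-divisor on $\cZ$ with $0\le U\le c\,\cZ_p$. Then $h_M(U)=O(c\,d\log p)$ for $M\in\{\om_\cZ,L_1,L_2\}$. Consequently
\begin{equation}\label{eq:V1V2}
h_M(V_1+V_2)=\deg M\cdot\log N+O(d\kappa),\quad\text{for }M\in\{K,L_1,L_2\}.
\end{equation}
\end{proposition}

\begin{proof}
If $M$ has non-negative degree on every vertical curve, then $0\le h_M(U)\le c\deg M\cdot\log p$. This applies to $L_1$ and $L_2$, so for the first assertion it suffices to check that it also applies to $\om_\cZ+2L_1$. Let $Z$ be a vertical prime divisor. If $\rho$ contracts $Z$, then $\om_\cZ$ has non-negative degree on $Z$, because the resolution is minimal. Otherwise, take degrees over the field $H^0(Z,\mathcal O_Z)$. Then $L_1$ has degree at least $1$ on $Z$, while $\om_\cZ$ has degree at least $-2$, by adjunction and $Z^2\le0$.

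The divisor $\rho^*W$ is orthogonal to the curves contracted by $\rho$, so $h_K(W)=h_{\om_\cZ}(\rho^*W)$. Now \eqref{eq:V1V2} follows from Proposition~\ref{prop:vertical}, by applying the first assertion to the part of $\rho^*W$ over each $p\mid N$.
\end{proof}

\begin{proposition}\label{prop:compare}
We have $\langle\om,L_i\rangle\le\langle K,L_i\rangle$ and $\langle\om,\om\rangle\ge\langle K,K\rangle-O(d\kappa)$.
\end{proposition}

\begin{proof}
Write
\[
\om_\cZ=K-A=\om+B,
\]
where $A$ is contracted by $\rho$ and $B$ is contracted by $\pi$. The divisor $B$ is effective because $\pi$ is a sequence of blow-ups of regular points. The divisor $A$ has non-positive degree on every curve contracted by $\rho$, and the intersection form on these curves is negative definite, so $A$ is effective too. Thus $K-\om=A+B$ is vertical and effective, which gives the first inequality. Moreover
\[
\langle\om,\om\rangle\ge\langle\om,\om\rangle+\langle B,B\rangle=\langle\om_\cZ,\om_\cZ\rangle=\langle K,K\rangle-h_{\om_\cZ}(A).
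\]
By (Y1) we have $A=\sum_{p\mid N}A_p$ with $A_p$ supported over $p$. It remains to show that $h_{\om_\cZ}(A_p)\ll d\log p/p$.

Let $p\ge5$, and let $p^n$ exactly divide $N$. By (Y3) and adjunction, over $\overline\FF_p$ the divisor $A_p$ is one third of the sum of the exceptional $(-3)$-curves, and $\om_\cZ$ has degree $1$ on each of them. Their number is at most the number of pairs $(E,C)$ over $\overline\FF_p$ with $j(E)=0$. The curve $E$ has $n+1$ subgroup schemes of order $p^n$ if it is ordinary, and one if it is supersingular. So there are at most $(n+1)\,d(N/p^n)\le2d/p$ such pairs. This completes the proof when $(N,6)=1$.

Let $p\le3$, and work over $\ZZ_{(p)}$, away from the cusps. Adding a basis of $E[5]$ to the moduli problem gives a regular scheme, finite of degree $240$ over $\cY$. Let $\cY'$ be one of its components, and let $\sigma\colon\cZ'\to\cZ$ be the normalization in the function field of $\cY'$. A local generator of a multiple of $K$ pulls back to a pluricanonical form without poles on $\cY'$. It has no poles on $\cZ'$ either, since $\cZ'\to\cY'$ is birational and $\cY'$ is regular. This says that $\sigma^*A_p$ is at most the different of $\sigma$. The different of a degree $m$ extension of complete discrete valuation rings of characteristic $(0,p)$ divides $mp$, because the trace of $1/(mp)$ is not integral (compare Lenstra's bound in \cite{Jav14}). Here $m\le240$, so $A_p\le c\,\cZ_p$ with $c$ absolute, and Proposition~\ref{prop:small} applies.
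\end{proof}

\section{Asymptotics for the self-intersection of $\om$}\label{sec:asym}

\begin{center}
\framebox{In this section $M$ is one of $K$, $L_1$, $L_2$.}
\end{center}

\subsection{A formula for $\langle M,6K-L_i\rangle$}

Consider the rational sections
\[
\eta_i=\frac{(dj_i)^6}{j_i^4\,(j_i-1728)^3}
\]
of $6K$. Classically $\eta_1=\Delta(\tau)(2\pi i\,d\tau)^6$, where $\Delta$ is the modular discriminant. So $\eta_1$ has order $\ell-6$ at a cusp of width $\ell$, order $-6(1-1/m_P)$ at an elliptic point $P$, and no other zero or pole on $X$. The functions $j_i$ and $j_i-1728$ have no vertical zeros or poles on $\cY$, since $j_i$ is finite. Writing $D$ also for its closure in $\cY$, and using $w$ for $i=2$, we obtain
\begin{equation}\label{eq:diveta}
\dv\eta_i=j_i^*(\infty)+6V_i-6D .
\end{equation}
Let $s_i$ be the quotient of $\eta_i$ by the section of $L_i$ with divisor $j_i^*(\infty)$ and norm $(1+|j_i|^2)^{-1/2}$. Then \eqref{eq:pairing} gives
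\begin{equation}\label{eq:main}
\langle M,6K-L_i\rangle=\underbrace{6h_M(V_i)}_{(a)}\ \underbrace{-\int\log\|s_i\|\,c_1(M)}_{(b)}\ \underbrace{-\,6h_M(D)}_{(c)} .
\end{equation}

\subsection{The contribution at infinity}

Every $P\in X(\CC)$ has a natural parameter $t=t_P$, unique up to rotation. If $P$ is the image of $\tau_0\in\HH$ and has order $m\in\{1,2,3\}$, then $t=\bigl((\tau-\tau_0)/(\tau-\overline{\tau_0})\bigr)^m$. If $P$ is the cusp $\gamma\infty$ of width $\ell$, with $\gamma\in\mathrm{SL}_2(\ZZ)$, then $t=\exp(2\pi i\,\gamma^{-1}\tau/\ell)$. In both cases we get a map from the disc $|t|<1$ to $X(\CC)$. We have $\hyp=\lambda(t)^2dA$, where respectively
\begin{equation}\label{eq:lambda}
\lambda(t)=\frac{2\,|t|^{1/m-1}}{m\,(1-|t|^{2/m})},\qquad\lambda(t)=\frac1{|t|\log(1/|t|)} .
\end{equation}
In particular $dA\ll\hyp$.

There is an absolute $r_0\le1/8$ such that, for every special $P$, the disc $|t_P|<4r_0$ embeds in $X(\CC)$. Indeed this holds in level one, and it passes to subgroups. Call the discs $|t_P|<r_0$ the \emph{special discs}, and let $X^\circ$ be the complement of their union.

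There is also an absolute $r_1\le1/8$ such that $|t_P|<4r_1$ embeds for every $P\in X^\circ$. To see this, suppose that some $\gamma\ne\pm1$ in $\Gamma_0(N)$ moves a lift of $P$ by a sufficiently small hyperbolic distance. Since its trace is an integer, $\gamma$ is not hyperbolic. If $\gamma$ is elliptic, it is a rotation of order $2$ or $3$, so the lift is close to its centre. If $\gamma$ is parabolic, it is a translation by a nonzero multiple of the width $\ell$ at some cusp, so the height of the lift at that cusp is large compared with $\ell$. In both cases $P$ lies in a special disc.

We call these two kinds of embedded discs $|t|<4r$, with $r=r_0$ or $r=r_1$, the \emph{standard charts}.

\begin{proposition}\label{prop:metric}
In every standard chart we have $g\mu\ll dA$ and $\log\|dt\|=O(1)$ on $|t|\le r$.
\end{proposition}

\begin{proof}
Let $|t(Q)|\le3r$, and choose the orthonormal basis so that only $\beta_1=b(t)\,dt$ is nonzero at $Q$. The mean value inequality gives $\pi r^2|b(t(Q))|^2\le1$. Hence $g\mu\ll dA$ on $|t|\le3r$. These discs cover $X(\CC)$, so we also have
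\begin{equation}\label{eq:muhyp}
g\mu\ll\hyp\quad\text{on }X(\CC).
\end{equation}

The potential $u(Q)=\int_{|t|<3r}\log|t(Q)-t|\,\mu$ is therefore $O(1)$ on $|t|<3r$. On this disc the function
\[
\log|t(Q)-t(Q')|-G(Q,Q')-u(Q)-u(Q')
\]
extends across the diagonal and is harmonic in each variable. Fix $Q_0$ with $|t(Q_0)|\le r$. Let $\nu$ be a smooth probability measure, radial about $Q_0$ and supported in $|t-t(Q_0)|<r$, whose density with respect to $dA$ is $O(1)$. By the mean value property in both variables and \eqref{eq:armetric},
\[
\log\|dt\|(Q_0)=I+O(1),\qquad\text{where}\quad I=-\iint G(Q,Q')\,\nu(Q)\,\nu(Q').
\]
The smooth function $f(Q)=\int G(Q,\cdot)\,\nu$ satisfies $dd^cf=\nu-\mu$ and $\int f\mu=0$, so
\[
I=-\int f\,(\nu-\mu)=\frac1{2\pi}\int|\nabla f|^2\,dA\ge0 .
\]
Both expressions are unchanged if we add a constant to $f$, so we may arrange instead that $\int f\hyp=0$. The measure $\nu+\mu$ has mass $2$ and density $O(1)$ with respect to $\hyp$. By the Cauchy--Schwarz inequality and \eqref{eq:selberg},
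\[
I^2\le2\int f^2\,(\nu+\mu)\ll\int f^2\,\hyp\ll I .
\]
Hence $I=O(1)$.
\end{proof}

\begin{proposition}\label{prop:b}
The term $(b)$ of \eqref{eq:main} is $O(d)$.
\end{proposition}

\begin{proof}
The form $c_1(M)$ is non-negative and has mass $O(d)$. We claim that $c_1(M)\ll\hyp$ everywhere and that $c_1(M)\ll dA$ on the special discs. For $M=K$ this is \eqref{eq:muhyp} and Proposition~\ref{prop:metric}. For $M=L_1$ the first bound is pulled back from the compact curve $X_0(1)$. The second holds because, on a special disc and up to rotating $t$, the map $j_1$ is one of three fixed meromorphic functions evaluated at $t$ or at $t^\ell$, and $|\ell t^{\ell-1}|\le1$. The case $M=L_2$ follows by applying $w$, which is a hyperbolic isometry and permutes the special discs.

Using $w$ again, we may assume $i=1$. Then $\log\|s_1\|=6\varphi+\psi$, where
\[
\varphi=\log\frac{\|d\tau\|}y,\qquad\psi=\log\Bigl((2\pi y)^6\,|\Delta|\,\sqrt{1+|j|^2}\Bigr).
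\]
The function $\psi$ is $\mathrm{SL}_2(\ZZ)$-invariant and is $O(1+|\log y|)$ on the usual fundamental domain, where it is thus integrable for $\hyp$. Hence $\int|\psi|\,c_1(M)\ll\int_{X(\CC)}|\psi|\,\hyp\ll d$.

In a standard chart $\varphi=\log\|dt\|+\log\lambda(t)$. By Proposition~\ref{prop:metric} and \eqref{eq:lambda}, we have $\varphi=O(1)$ on $X^\circ$ and $|\varphi|\ll\log(1/|t|)$ on the special discs. So $X^\circ$ contributes $O(d)$ to $\int|\varphi|\,c_1(M)$, and each of the $O(N^{2/3})$ special discs contributes $O(1)$.
\end{proof}

\subsection{The cusps and the elliptic points}

\begin{proposition}\label{prop:c}
The term $(c)$ of \eqref{eq:main} is $O(N^{2/3}\log N)$, and hence $O(d)$.
\end{proposition}

\begin{proof}
It suffices to show that $h_M(Z)=O(\deg Z\cdot\log N)$ for each component $Z$ of $D$. For $M=L_i$ this is clear, since $j_i$ maps the special points to $\{0,1728,\infty\}$. Let $M=K$.

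If $Z$ is cuspidal, it is the locus $t=0$ in one of the rings of Proposition~\ref{prop:cusps}, and it has degree $\phi(e)$. At each complex point of $Z$ the function $t$ is the natural parameter, up to rotation. Computing the height with the section $dt$ and using Proposition~\ref{prop:metric}, we get
\[
h_K(Z)=\log\#\bigl(\ZZ[\zeta_e]/\mathfrak d_e\bigr)-\sum_{P\in Z(\CC)}\log\|dt\|(P)=O(\phi(e)\log N).
\]

Now let $Z$ be the closure of an elliptic point $P=(E,C)$ of order $m$. Both $j_1$ and $j_2$ are unramified at $P$, with the same value $0$ or $1728$. We compute the height with the section $dj_1$. At the complex points of $Z$, the number $|dj_1/dt|$ is a nonzero constant depending only on $m$, so $\log\|dj_1\|=O(1)$. Take a number field over which $(E,C)$ and $\mathrm{End}(E)$ are defined and $E$ has good reduction. Let $v$ be a place above $p$, normalized by $v(p)=1$, and let $v(dj_i)$ be the valuation at $P$ of $dj_i$ as a section of $K$. It is enough to prove that
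\begin{equation}\label{eq:vdj}
|v(dj_1)|\le3v(N)\quad\text{if }p\ge5,\qquad v(dj_1)=O(1)\quad\text{if }p\le3.
\end{equation}
The ring $\mathcal O=\mathrm{End}(E)$ is $\ZZ[i]$ or $\ZZ[\zeta_3]$, and it preserves $C$. So $C=\ker\alpha$ for some $\alpha\in\mathcal O$ with $\alpha\overline\alpha=N$. No rational prime divides $\alpha$, because $C$ is cyclic.

Let $p\ge5$. Then $p$ is unramified in $\mathcal O$, so $v$ does not divide both $\alpha$ and $\overline\alpha$, and one of these isogenies is separable modulo $v$. Suppose that $\overline\alpha$ is. Then the reduction of $C$ has \'etale Cartier dual, so it lifts uniquely to every deformation of the reduced curve. It is also stable under the automorphism group of that curve, which is $\mathcal O^\times$. By (Y2), applied in levels $N$ and $1$, the map $j_1$ is \'etale at the reduction of $P$, and so $v(dj_1)=0$. If instead $\alpha$ is separable, the same argument for $w(P)=(E,\ker\overline\alpha)$ gives $v(dj_2)=0$.

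To compare the two valuations, note that $0\le V_i\le\dv(N)$ by Proposition~\ref{prop:vertical}. By \eqref{eq:diveta}, the functions $N^6(\eta_2/\eta_1)^{\pm1}$ are therefore regular on $\cY$ away from the cusps, and in particular along $Z$. The definition of $\eta_i$ shows that $\eta_2/\eta_1$ and $(dj_2/dj_1)^{6/m}$ have the same value at $P$. Hence $|v(dj_1)-v(dj_2)|\le m\,v(N)$, which proves the first part of \eqref{eq:vdj}.

Let $p\le3$. Then $p$ does not split in $\mathcal O$, so $p^2\nmid N$. The prime-to-$p$ part of $C$ is \'etale and deforms uniquely. So the deformation ring of the reduction of $(E,C)$ is that of a pair of level $1$ or $p$ with $j=0$ in characteristic $p$. There are finitely many such pairs, and each has a finite automorphism group. By (Y2), the completed strict local ring of $\cY$, together with its element $j_1$, belongs to a finite list independent of $N$. Each ring of the list has finitely many points of characteristic zero with $j_1\in\{0,1728\}$, and the ring and the point determine $v(dj_1)$. This proves the second part of \eqref{eq:vdj}.
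\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We write $\approx$ for equality up to $O(d\kappa)$, and we put $L=L_1+L_2$. By Propositions~\ref{prop:b} and~\ref{prop:c}, formula \eqref{eq:main} becomes
\begin{equation}\label{eq:one}
\langle M,6K-L_i\rangle\approx6h_M(V_i).
\end{equation}
Adding the cases $i=1,2$ and using \eqref{eq:V1V2}, we get
\begin{equation}\label{eq:two}
\langle M,12K-L\rangle\approx6\deg M\cdot\log N .
\end{equation}
The number $\langle L_1,L_1\rangle$ is $d$ times the self-intersection of $\mathcal O(1)$ on $\PP^1_\ZZ$, so it is $O(d)$. Thus \eqref{eq:one} with $M=L_1$ and $i=1$, followed by Proposition~\ref{prop:vertical} and \eqref{eq:V1V2}, gives
\[
\langle K,L_1\rangle\approx h_{L_1}(V_1)\approx h_{L_1}(V_1+V_2)\approx d\log N .
\]
By symmetry $\langle K,L\rangle\approx2d\log N$. We now use \eqref{eq:two}, first summed over $M=L_1,L_2$ and then for $M=K$. Since $6\deg K=d+O(N^{2/3})$ by \eqref{eq:genus}, we find
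\begin{align*}
\langle L,L\rangle&\approx12\langle K,L\rangle-12d\log N\approx12d\log N,\\
12\langle K,K\rangle&\approx\langle K,L\rangle+d\log N\approx3d\log N .
\end{align*}
Proposition~\ref{prop:compare} now gives the lower bound
\[
\langle\om,\om\rangle\ge\tfrac14d\log N-O(d\kappa).
\]

For the upper bound put $\theta=(g-1)/d=\frac1{12}+O(N^{-1/3})$. The bundle $\om-\theta L$ on $\cZ$ has degree zero. By \eqref{eq:hodge} and Proposition~\ref{prop:compare},
\[
\langle\om,\om\rangle\le2\theta\langle\om,L\rangle-\theta^2\langle L,L\rangle\le2\theta\langle K,L\rangle-\theta^2\langle L,L\rangle\approx\Bigl(\frac13-\frac1{12}\Bigr)d\log N .
\]
Hence $\langle\om,\om\rangle=\frac14d\log N+O(d\kappa)$. The theorem follows from \eqref{eq:genus} and $\kappa=O(\log\log N)$.
\end{proof}

\begin{remark}
Along the way we found $\langle L_1,L_2\rangle=6d\log N+O(d\kappa)$. This agrees with the height of the modular correspondence computed by Cohen \cite{Coh84} and Autissier \cite{Aut03}.
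\end{remark}

\end{document}
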